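# Symmetric exclusion in a container with driven walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric exclusion process in a cube of $\mathbb Z^d$, $d\ge2$, whose jump rates are modified in a boundary layer of bounded thickness. On each of finitely many patches of the boundary, the rates are periodic or, more generally, stationary and ergodic. Their asymmetry need not be small, and the invariant measures are unknown. We prove that the diffusively rescaled density converges to the unique solution of the heat equation with a nonlinear oblique boundary condition, which balances the normal flux against the divergence of a current carried by the wall. We also prove the hydrostatic limit. For a square with a driven lane on its boundary, the steady profile is the real part of a conformal map onto a parabolic segment.

The proof compares the process with the stationary states of a half-space. A Fourier estimate shows that these states exist at every density.

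*MSC:* 60K35, 82C22, 35K60. *Keywords:* exclusion process, hydrodynamic limit, oblique boundary condition, nonequilibrium steady state.

## 1. Introduction

The hydrodynamics of the symmetric exclusion process is a classical subject; see [10]. In a closed box of side $N$, observed at times of order $N^2$, the density follows the heat equation with Neumann boundary conditions. If particles are exchanged with reservoirs, one obtains Dirichlet or Robin conditions instead [4].

Here the box remains closed, but its walls drive the particles. The simplest example is a square in which jumps along the bottom row are allowed in one direction only. Lattice gases of this kind model molecular motors on a filament in a compartment [11, 17], and media without inertia that are sheared at a wall [20]. Once exclusion is present, the equations for the correlation functions do not close, and these works use mean-field approximations and simulations. As far as we know, neither the hydrodynamic nor the hydrostatic limit has been established when the bulk has dimension two or more. We obtain both, for a large class of walls.

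There are three difficulties. First, the invariant measures are in general unknown, even in a half-space. Relative to a Bernoulli measure, the available bound on the entropy production is of order $N^{d-1}$, whereas the entropy method [8] requires $N^{d-2}$. Second, coupling arguments provide ergodic stationary states only for some closed set of densities, which could have gaps. The same issue appears in Euler hydrodynamics [2, 3]. Third, the current along the wall is discontinuous where a driven patch ends, so that constants do not solve the limiting equation.

The closest rigorous results concern a one-dimensional bulk. A single asymmetric bond, for which product invariant measures exist on $\mathbb Z$, is studied in [14] and [5]. Certain nonreversible reservoirs are treated in [6], and a fixed number of coupled lanes, at the Euler scale, in [1]. On the analytic side, the heat equation with a boundary condition of Burgers type was studied in [18].

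We use Liggett's coupling [15], the comparison with stationary processes introduced by Rezakhanlou [19], and Kruzhkov's doubling of variables [13]. For a single diffusion, Hairer and Manson [9] bound the time spent in an interface and express the drift along it through a $\sigma$-finite invariant measure. Our occupation estimates and our definition of the wall current are counterparts of these two steps. Hydrostatics is deduced from hydrodynamics, as in [7].

We now define the model. Fix $d\ge2$ and an integer $K\ge1$. Write $x=(x_1,x')$ for points of $\mathbb H=\{0,1,\dots\}\times\mathbb Z^{d-1}$, and set $\mathbb L=\{x\in\mathbb H:x_1\le K\}$. A *wall kernel* is a function $p:\mathbb H^2\to[0,K]$, zero on the diagonal, with the following properties.

**(W1)** $p(x,y)=0$ if $|x-y|>K$, and $p(x,y)=\mathbf 1_{|x-y|=1}$ unless both $x$ and $y$ lie in $\mathbb L$.

**(W2)** Call $\{x,y\}$ *open* if $p(x,y)\wedge p(y,x)\ge1/K$. Any two nearest neighbors are joined by a path of at most $K$ open pairs.

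In the exclusion process with kernel $p$, a particle at $x$ jumps to $y$ at rate $p(x,y)$ if $y$ is empty. Totally asymmetric lanes are allowed by (W2). The set $\Omega$ of wall kernels is compact for the product topology, and the tangential shifts $\tau_z$, $z\in\mathbb Z^{d-1}$, act on it. A *wall law* is a shift-invariant ergodic probability measure on $\Omega$. A periodic kernel corresponds to the uniform law on its translates.

Let $D=(0,1)^d$ and $\Lambda_N=\{0,\dots,N-1\}^d$. We divide $\partial D$ into *patches* $F_1,\dots,F_n$. These are disjoint, relatively open, axis-parallel rectangles, each contained in a face, whose closures cover $\partial D$. Set $\Gamma=\partial D\setminus\bigcup_iF_i$. When working with $F_i$, we permute the coordinates, and reflect the first one if necessary, so that $F_i\subset\{x_1=0\}$. The same operation on $\Lambda_N$ identifies it with a subset of $\mathbb H$.

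To each patch we attach a wall law $P_i$ and a kernel $p^i\in\Omega$. Let $\mathbb L_N$ consist of the sites of $\Lambda_N$ with some coordinate at most $K$ or at least $N-1-K$. We consider the exclusion process $\eta_t$ on $\Lambda_N$ with any kernel $p_N:\Lambda_N^2\to[0,K]$ such that:

**(B1)** $p_N(x,y)=0$ if $|x-y|>K$, and $p_N(x,y)=\mathbf 1_{|x-y|=1}$ unless both $x$ and $y$ lie in $\mathbb L_N$.

**(B2)** For every $i$ and every compact $V\subset D\cup F_i$, the kernels $p_N$ and $p^i$ agree on $NV$ for all large $N$.

Section 2 states the results, and Section 3 derives the identity for the coupled process on which the proofs rest. Section 4 classifies the stationary states of the half-space. Sections 5 and 6 identify limit points, first in the bulk and then at the wall. Section 7 proves uniqueness and determines the steady state.

### 1.1. Notation

Let $\mathcal M$ be the set of measurable functions $D\to[0,1]$ with the weak-* topology of $L^\infty(D)$. It is compact and metrizable. We regard
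$$\eta^N_t(x)=\eta_{N^2t}(\lfloor Nx\rfloor)$$
as an element of $\mathcal M$, and rescale other lattice fields in the same way. The symbol $\Delta$ denotes both the continuous and the lattice Laplacian. A function on $\bar D$, possibly depending on time, is *flat* if, for each $k$, its derivative $\partial_k$ vanishes near the faces $\{x_k=0\}$ and $\{x_k=1\}$. We write $\iint$ for an integral over $(0,\infty)\times D$, and $\iint_F$ for one over $(0,\infty)\times F$. Constants $C$ may change from line to line and never depend on $N$.

## 2. The main result

We first define the current carried by a wall. Fix a wall law $P$. Let $\mathcal S$ be the set of probability measures on $\Omega\times\{0,1\}^{\mathbb H}$ with first marginal $P$ that are invariant under the tangential shifts and under the dynamics, in which $p$ stays fixed. The instantaneous tangential current in the layer is
$$j(p,\eta)=\sum_{x,y\in\mathbb L,\ x'=0}p(x,y)\,\eta(x)(1-\eta(y))\,y'\in\mathbb R^{d-1}.$$

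**Theorem 2.1.** *The extreme points of $\mathcal S$ form a stochastically increasing family $(\nu_c)_{c\in[0,1]}$, with $\nu_c(\eta(x))=c$ whenever $x_1\ge K$. The function $J(c)=\nu_c(j)$ is Lipschitz continuous, and $J(0)=J(1)=0$.*

For $x\in F_i$, let $J(x,c)$ be the current associated with $P_i$, viewed as a vector tangent to $F_i$. With $\mathbf n$ the outer normal, the limiting equation is
$$\partial_t\rho=\Delta\rho\quad\text{in }D,\qquad \partial_{\mathbf n}\rho+\operatorname{div}_{\partial D}J(x,\rho)=0\quad\text{on }\partial D.$$
A *weak solution* with initial condition $\rho_0\in\mathcal M$ is a function $\rho:(0,\infty)\times D\to[0,1]$ such that $\nabla\rho\in L^2((0,T)\times D)$ for all $T$, and
$$\iint(\rho\,\partial_t\varphi-\nabla\rho\cdot\nabla\varphi)+\iint_{\partial D}J(x,\rho)\cdot\nabla\varphi+\int_D\rho_0\,\varphi(0)=0\tag{2.1}$$
for all $\varphi\in C_c^\infty([0,\infty)\times\bar D)$. On $\partial D$, the symbol $\rho$ denotes the trace. We always take the version of $\rho$ that is smooth in $(0,\infty)\times D$.

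**Theorem 2.2.** *For $P_i$-almost every $p^i$, $i=1,\dots,n$, and every sequence $p_N$ satisfying (B1) and (B2), the following hold.*

1. *Every $\rho_0\in\mathcal M$ is the initial condition of exactly one weak solution $\rho$. If $\eta_0^N\to\rho_0$ in probability in $\mathcal M$, then for all $T>0$ and $f\in L^1(D)$,*
$$\sup_{t\le T}\Big|\int_Df\,(\eta^N_t-\rho_t)\Big|\to0\quad\text{in probability.}$$
2. *For every $m\in[0,1]$, there is exactly one time-independent weak solution $\rho^m$ with $\int_D\rho^m=m$. Under any sequence of invariant measures for which $N^{-d}\sum_x\eta(x)\to m$ in probability, $\eta^N\to\rho^m$ in probability.*

**Remark 2.3.** Patches may be subdivided without changing (2.1), and (B2) leaves the rates in the layer free within distance $o(N)$ of $N\Gamma$. In particular, slowing down or cutting a bond of a driven lane does not affect the limit. We do not address the microscopic tail around such a defect that is predicted in [20].

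In the plane, the steady state can be computed. Let $\mathbf t$ be the counterclockwise unit tangent to $\partial D$.

**Corollary 2.4.** *Let $d=2$ and let $A\ne B$ be points of $\partial D$. Suppose that $J(x,c)=g(c)\mathbf t(x)$ on the counterclockwise arc from $A$ to $B$ and $J=0$ elsewhere, with $g>0$ on $(0,1)$. Then, for $0<m<1$, one has $\rho^m=\operatorname{Re}\Phi$ for a conformal map*
$$\Phi:D\to U=\{u+iv:\ 0<u<1,\ -g(u)<v<0\}$$
*with $\Phi(A)=0$ and $\Phi(B)=1$.*

For example, let the particles in the outermost row jump along the arc at rate $\ell_+$ and backwards at rate $\ell_-<\ell_+$, all other nearest-neighbor rates being $1$. The half-space kernel is doubly stochastic, so Bernoulli measures are invariant [16, Chapter VIII]. They are ergodic under shifts, so they are the $\nu_c$, and
$$g(c)=(\ell_+-\ell_-)\,c(1-c).$$
The steady density then increases from $0$ to $1$ along the lane, however small $m$ is. The lane always reaches the maximal current $(\ell_+-\ell_-)/4$. Moreover, $\int_D|\nabla\rho^m|^2=|U|=(\ell_+-\ell_-)/6$ depends neither on $m$ nor on the length of the lane.

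## 3. Main tool: the evolution of discrepancies

In the *basic coupling*, each ordered pair $(x,y)$ carries a Poisson clock of rate $p(x,y)$. When it rings, every configuration moves a particle from $x$ to $y$ if it can. This coupling preserves order, and its semigroup is Feller jointly in $p$ and the configurations [16]. We denote its generator by $L$.

For two coupled configurations $\eta,\xi$, set $\zeta^+=\eta(1-\xi)$ and $\zeta^-=\xi(1-\eta)$. We state everything for $\zeta=\zeta^+$; exchanging $\eta$ and $\xi$ gives the statements for $\zeta^-$. Let $\underline p(x,y)$ and $\overline p(x,y)$ be the minimum and maximum of $p(x,y)$ and $p(y,x)$. Define
$$q(x,y)=\begin{cases}p(x,y),&\eta(y)=\xi(y)=0,\\ p(y,x),&\eta(y)=\xi(y)=1,\\ \underline p(x,y),&\text{otherwise,}\end{cases}$$
and
$$a(x)=\sum_y\big(\overline p(x,y)\zeta^+(x)\zeta^-(y)+\underline p(x,y)\zeta^-(x)\zeta^+(y)\big).$$

**Lemma 3.1.** *For every $x$,*
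$$L\zeta(x)=\sum_y\big(q(y,x)\zeta(y)-q(x,y)\zeta(x)\big)-a(x).\tag{3.1}$$
*In particular, $L\zeta^\pm=\Delta\zeta^\pm-a$ outside $\mathbb L$. For $r\le K$ and $z\in\mathbb Z^{d-1}$,*
$$\zeta(r,z)\le C\zeta(K,z)+\sum_xb_{r,z}(x)\big(L\zeta(x)+a(x)\big),\tag{3.2}$$
*where the weights $0\le b_{r,z}\le C$ do not depend on the configurations and vanish for $|x-(0,z)|>C$.*

*Proof.* Consider a pair $\{x,y\}$ with a positive discrepancy at $x$. If $y$ carries no discrepancy, the one at $x$ moves to $y$ at rate $q(x,y)$. If $y$ carries a positive one, nothing happens, and the two flows in (3.1) cancel. If $y$ carries a negative one, both disappear at rate $\underline p+\overline p$. In that case the pair contributes $-\underline p-\overline p$ to the right side of (3.1) at $x$, and $\underline p-\underline p=0$ at $y$. This proves (3.1).

For an open pair $\{x,y\}$, (3.1) gives $\zeta(y)\le C\zeta(x)+K(L\zeta(x)+a(x))$. Iterating along an open path of bounded length from $(K,z)$ to $(r,z)$ gives (3.2). $\square$

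## 4. Stationary states of the half-space

In this section we prove Theorem 2.1. Let $\mathcal S_k$ be the analogue of $\mathcal S$ for $k$ coupled configurations. If the dynamics starts from a shift-invariant measure with first marginal $P$, every limit point of its Cesàro or Abel means belongs to $\mathcal S_k$, by the Feller property.

Suppose that $\mu\in\mathcal S_k$ and that an event $E$ of positive probability is almost surely invariant under the shifts and the dynamics. Since $P$ is ergodic, $\mu(E\mid p)$ is constant, and so $\mu(\cdot\mid E)\in\mathcal S_k$. Time-invariant events of a stationary Markov process are determined by its initial state. Hence the process associated with an extreme point of $\mathcal S$ is ergodic under the joint action of time translations and tangential shifts.

**Lemma 4.1.** *Let $\mu\in\mathcal S_2$ and $n(r)=\mu(\zeta(r,0))$. Then $n(r)=n(K)$ for $r\ge K$, and $n(r)\le Cn(K)$ for $r\le K$. Moreover, almost surely $\eta\le\xi$ or $\xi\le\eta$.*

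*Proof.* Sum (3.1) over $x=(r,0)$ with $r\le R$, where $R\ge K$, and take expectations. By shift invariance the flows within $\{x_1\le R\}$ cancel, leaving
$$n(R+1)-n(R)=\sum_{r\le R}\mu(a(r,0)).$$
The right side is nonnegative and nondecreasing in $R$. Since $n$ is bounded, it vanishes. Thus $a=0$ almost surely, and (3.2) gives the bound for $r\le K$.

The ordering follows as in [15]. For almost every $p$, the measure $\mu(\cdot\mid p)$ is invariant. We show that $\zeta^+(x)\zeta^-(y)=0$ almost surely, by induction on the distance from $x$ to $y$ in the graph of open pairs. At distance one, this follows from $a=0$. Otherwise, let $\tilde x$ be the next site on a shortest path from $x$ to $y$. On the event $\zeta^+(x)\zeta^-(y)=1$, the induction hypothesis shows that $\tilde x$ carries no discrepancy. The process therefore enters the null event $\zeta^+(\tilde x)\zeta^-(y)=1$ at rate at least $1/K$. By stationarity, the former event is null too. $\square$

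Taking $\xi\equiv0$ shows that, for $\nu\in\mathcal S$, the number $\nu(\eta(x))$ is the same for all $x_1\ge K$. We call it the *density* of $\nu$. Let $\mathcal C$ be the set of densities of extreme points. It contains $0$ and $1$.

**Lemma 4.2.** *For each $c\in\mathcal C$ there is exactly one extreme point $\nu_c$ of density $c$. For $c\le\tilde c$ in $\mathcal C$, some element of $\mathcal S_2$ couples $\nu_c$ and $\nu_{\tilde c}$ in increasing order. For every bounded $f(p,\eta)$ that is local in $\eta$,*
$$|\nu_{\tilde c}(f)-\nu_c(f)|\le C_f(\tilde c-c).\tag{4.1}$$
*The set $\mathcal C$ is closed.*

*Proof.* Let $\nu,\tilde\nu$ be extreme. Couple them independently given $p$ and take a limit of Cesàro means. This gives $\mu\in\mathcal S_2$ with marginals $\nu,\tilde\nu$. By Lemma 4.1, one of the events $\{\eta\le\xi\}$ and $\{\xi\le\eta\}$ has positive probability. It is shift-invariant and absorbing, hence almost surely invariant. By extremality, conditioning on it does not change the marginals. We obtain an ordered coupling, for which Lemma 4.1 gives (4.1), and hence uniqueness.

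By Choquet's theorem, each $\nu\in\mathcal S$ is a mixture $\int_{\mathcal C}\nu_c\,\pi(dc)$. Under $\nu$, the space-time averages of $f$ therefore converge to $\nu_{\mathbf c}(f)$, where the random variable $\mathbf c$ has law $\pi$ and is the space-time average of $\eta(K,0)$.

Let $c_l\in\mathcal C$ converge to $c$. By (4.1), $\nu_{c_l}$ converges to some $\nu\in\mathcal S$. A limit of ordered couplings gives an element of $\mathcal S_2$ with marginals $\nu_{c_l}$ and $\nu$, under which the configurations differ at $(K,0)$ with probability $|c_l-c|$. Taking space-time averages yields $\mathbb E|\mathbf c-c_l|\le|c-c_l|$. Hence $\mathbf c=c$ almost surely, and $c\in\mathcal C$. $\square$

It remains to exclude gaps. Across a gap, the averaged current would be an affine function of the averaged density. The conservation law would then be linear on large scales, and this prevents the two phases from separating.

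**Proposition 4.3.** $\mathcal C=[0,1]$.

*Proof.* Otherwise there are $c_-<c_+$ in $\mathcal C$ with no point of $\mathcal C$ between them. Let $\xi^-\le\xi^+$ be the corresponding stationary coupled processes. At each site, let $\eta_0$ equal $\xi^-_0$ or $\xi_0^+$ according to independent fair coins, and run the three configurations under the basic coupling. Write
$$[f]_t=2f(p,\eta_t)-f(p,\xi^-_t)-f(p,\xi^+_t),$$
and set
$$X_t(r)=[\eta(r,0)]_t,\qquad u_t=X_t(K),\qquad \alpha=\frac{\nu_{c_+}(j)-\nu_{c_-}(j)}{c_+-c_-},\qquad e_t=[j]_t-\alpha u_t.$$

*Step 1: an exact identity.* The shifts act unitarily on $L^2$ of the probability space. By the spectral theorem we write them as $e^{ik\cdot z}$, $k\in[-\pi,\pi]^{d-1}$, and regard bounded functions of $k$ as operators. Put $\kappa=\sum_l2(1-\cos k_l)$, $Y=\sum_{r\le K}X(r)$, and
$$g_z=\sum_{x,y\in\mathbb L,\ x'=0,\ y'=z}p(x,y)\eta(x)(1-\eta(y)),$$
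so that $j=\sum_zz\,g_z$. Then
$$LX(r)=X(r+1)+X(r-1)-(2+\kappa)X(r)\qquad(r>K),$$
$$LY=X(K+1)-X(K)+\sum_z(e^{-ik\cdot z}-1)[g_z].$$

Let $M_t(r)$ be the martingale part of $X_t(r)$. For $\gamma=\varepsilon+i\omega$ with $\varepsilon>0$, set
$$\hat f=\int_0^\infty e^{-\gamma t}f_t\,dt,\qquad W(r)=X_0(r)+\int_0^\infty e^{-\gamma t}\,dM_t(r).$$
Thus $\gamma\hat X(r)=\widehat{LX}(r)+W(r)$. Let $\lambda$ be the root of $\lambda+\lambda^{-1}-2=\gamma+\kappa$ with $|\lambda|<1$. Multiplying the equation for row $K+l$ by $\lambda^l$ and summing over $l\ge1$ gives
$$\hat X(K+1)-\lambda\hat u=\sum_{l\ge1}\lambda^lW(K+l).$$
We insert this into the equation for $Y$ and obtain
$$(1-\lambda+ik\cdot\alpha)\hat u=-ik\cdot\hat e-\gamma\hat Y+\sum_z(e^{-ik\cdot z}-1+ik\cdot z)\widehat{[g_z]}+\mathcal W,\tag{4.2}$$
where $\mathcal W=\sum_{r\ge0}\lambda^{(r-K)_+}W(r)$.

*Step 2: an estimate at low frequencies.* For random functions of $\omega$, let $\|f\|_\varepsilon^2=\frac\varepsilon\pi\int\mathbb E|f|^2d\omega$. By Plancherel's theorem,
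$$\|\hat f\|^2_\varepsilon=2\varepsilon\int_0^\infty e^{-2\varepsilon t}\,\mathbb E|f_t|^2dt.$$
In particular, $\hat Y$ and the $\widehat{[g_z]}$ have bounded norms.

Set $s=(|\gamma|+|k|^2)^{1/2}$ and $\Pi_\delta=\mathbf 1_{s\le\delta}$. For small $s$, we have $1-\lambda=\sqrt{\gamma+\kappa}\,(1+O(s))$. The square root has modulus comparable to $s$ and argument in $[-\pi/4,\pi/4]$. Hence
$$\operatorname{Re}(1-\lambda)\ge s/C,\qquad|1-\lambda|\le Cs,\qquad1-|\lambda|\ge s/C.$$
Since $k\cdot\alpha$ is real, (4.2) implies, for small $\delta$,
$$\|\Pi_\delta\hat u\|_\varepsilon\le C\|\Pi_\delta\hat e\|_\varepsilon+C\delta+C\|s^{-1}\Pi_\delta\mathcal W\|_\varepsilon.$$

The variables $[\eta(x)]_0$ are orthogonal and bounded by $1$. All jumps conserve mass and have bounded range and rate. These facts and the martingale isometry give
$$\mathbb E\Big|\sum_rG_r(k)W(r)\Big|^2\le C\sum_r\int\Big(|G_r|^2+\frac{|G_{r+1}-G_r|^2+|k|^2|G_r|^2}{\varepsilon}\Big)dk$$
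for finitely many trigonometric polynomials $G_r$. This shows in particular that the spectral measure of each $W(r)$ has a bounded density. The inequality therefore extends by approximation to $G_r=s^{-1}\Pi_\delta\lambda^{(r-K)_+}$. Using $\varepsilon\le s^2$, we find
$$\|s^{-1}\Pi_\delta\mathcal W\|^2_\varepsilon\le C\int_{s\le\delta}(\varepsilon s^{-3}+s^{-1})\,dk\,d\omega\le C\delta^d.$$
As $d\ge2$, we conclude that, uniformly in $\varepsilon$,
$$\|\Pi_\delta\hat u\|_\varepsilon\le C\|\Pi_\delta\hat e\|_\varepsilon+C\delta.\tag{4.3}$$

*Step 3: the limit $\varepsilon\to0$.* Average the law of $(p,\xi^-_t,\eta_t,\xi^+_t)$ against $2\varepsilon e^{-2\varepsilon t}dt$. Along a subsequence, these averages converge to some $\mu\in\mathcal S_3$.

For $f=u$ or $f=e$, consider the measure $E\mapsto\|\mathbf 1_E(\omega,k)\hat f\|^2_\varepsilon$. Its Fourier transform at $(t,z)$, for $t\ge0$, equals
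$$e^{-\varepsilon t}\int_0^\infty2\varepsilon e^{-2\varepsilon t'}\,\mathbb E\big[(f_{t'+t}\circ\tau_z)\cdot f_{t'}\big]dt'.$$
By the Feller property, this converges to the correlation function of the stationary process with initial law $\mu$. By Lévy's continuity theorem, the measures converge weakly to the spectral measure $\sigma_f$ of that process.

The mass $\sigma_f(\{0\})$ is the second moment of the space-time average of $f$. Under $\mu$, the random density $\mathbf c$ of $\eta$ lies in $\mathcal C\cap[c_-,c_+]=\{c_-,c_+\}$. Hence the average of $u$ is $\pm(c_+-c_-)$. The average of $e$ is zero, because $\nu_c(j)-\alpha c$ takes the same value at $c_-$ and $c_+$. By (4.3) and the portmanteau theorem,
$$c_+-c_-\le C\,\sigma_e\big(\{|\omega|+|k|^2\le\delta^2\}\big)^{1/2}+C\delta.$$
The right side tends to $0$ with $\delta$, a contradiction. $\square$

*Proof of Theorem 2.1.* Combine Lemma 4.2 and Proposition 4.3. The measures $\nu_0$ and $\nu_1$ are carried by the empty and the full configuration, on which $j$ vanishes. $\square$

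## 5. Tightness and identification of the limit in the bulk

We first specify the admissible environments. Let $\xi=\xi^{i,c}$ be the stationary process on $\mathbb H$, indexed by $t\in\mathbb R$, with kernel $p^i$ and marginal $\nu_c(\cdot\mid p^i)$. Apply the multiparameter ergodic theorem for bounded functions [12, Chapter 6] and Fubini's theorem. For $P_i$-almost every $p^i$ and every rational $c\in[0,1]$, almost surely,
$$\xi_{N^2t}(K,\lfloor Nx'\rfloor)\to c,\qquad j\circ\tau_{\lfloor Nx'\rfloor}(p^i,\xi_{N^2t})\to J(c)\tag{5.1}$$
weakly-* in $L^\infty(\mathbb R\times\mathbb R^{d-1})$. We fix such kernels from now on.

Start each $\xi^{i,c}$ independently of $\eta_0$. Let it use the same clock as $\eta$ on every ordered pair where $p^i=p_N$, and independent clocks elsewhere. By (B2), Lemma 3.1 applies on $NV$ for every compact $V\subset D\cup F_i$ and all large $N$. We suppress $i$ and $c$ from the notation, and write $F=F_i$.

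We consider the following countable family of fields, and name their limits as indicated.

- The bulk fields $\eta^N$ and $(\zeta^\pm)^N$, with limits $\rho$ and $u^\pm$. They are paths in $\mathcal M$, with the topology of convergence in measure on bounded time intervals.
- The wall fields $\zeta^\pm_{N^2t}(r,\lfloor Nx'\rfloor)$ for $r\le K$, and $j\circ\tau_{\lfloor Nx'\rfloor}(p^i,\eta_{N^2t})$, with limits $n^\pm_r$ and $\mathbf j$. They lie in a fixed ball of $L^\infty((0,\infty)\times F)$, with the weak-* topology. Here $\eta$ is extended by $0$ outside $\Lambda_N$.

**Proposition 5.1.** *Suppose that $\eta_0^N\to\rho_0$ in probability. The above family is tight, and every limit point satisfies, almost surely,*
$$u^\pm=(\rho-c)_\pm\tag{5.2}$$
*and, for all flat $\varphi\in C_c^\infty([0,\infty)\times\bar D)$,*
$$\iint\rho\,(\partial_t+\Delta)\varphi+\iint_{\partial D}\mathbf j\cdot\nabla\varphi+\int_D\rho_0\varphi(0)=0.\tag{5.3}$$

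We begin with Dynkin's formula. Let $G(t,x)$ be smooth in $t$ and supported in $[0,T]\times NV$. With $\zeta,q,a$ evaluated at time $N^2t$, (3.1) gives
$$N^{-d}\sum_xG(0,x)\zeta_0(x)+\int_0^\infty N^{-d}\sum_x\zeta(x)(\partial_t+\mathcal Q_N)G(t,x)\,dt+M(G)=\mathcal A(G).\tag{5.4}$$
Here $M(G)$ is the terminal value of a centered martingale, and
$$\mathcal Q_NG(x)=N^2\sum_yq(x,y)\big(G(y)-G(x)\big),\qquad\mathcal A(G)=N^{2-d}\int_0^\infty\sum_xa(x)G(t,x)\,dt.$$

**Lemma 5.2.** *For every $T$ and every compact $V\subset D\cup F$,*
$$\mathbb E\,\mathcal A(\mathbf 1_{[0,T]\times NV})\le C.\tag{5.5}$$
*If $G$ is bounded and its increments between neighbors are $O(1/N)$, then $\mathbb EM(G)^2\le CN^{-d}$. The family of fields is tight.*

*Proof.* Take $G=\varphi(t,x/N)$, where $\varphi\ge0$ is flat, compactly supported in $[0,\infty)\times(D\cup F)$, and at least $1$ on $[0,T]\times V$. Then
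$$\mathcal Q_NG=\Delta\varphi+O(1/N)\ \text{ off }\mathbb L,\qquad|\mathcal Q_NG|\le CN|\nabla\varphi|+C\ \text{ on }\mathbb L.\tag{5.6}$$
Taking expectations in (5.4) gives (5.5).

A move of a discrepancy changes $N^{-d}\sum G\zeta$ by $O(N^{-d-1})$, and the expected number of relevant moves is $O(N^{d+2})$. An annihilation changes it by $O(N^{-d})$, and by (5.5) the expected number of these is $O(N^d)$. This proves the variance bound.

For $f\in C_c^\infty(D)$, Dynkin's formula now shows that $t\mapsto\int f\zeta^N_t$ is the sum of two processes. On bounded intervals, the first has bounded expected variation and the second tends to zero uniformly in probability. By Helly's theorem, the sum is tight in $L^1_{\rm loc}$. A countable dense set of functions $f$ gives tightness of $(\zeta^\pm)^N$. The same applies to $\eta^N$, for which the first process is uniformly Lipschitz. The wall fields take values in compact sets. $\square$

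We fix a subsequence along which all the fields converge jointly in law.

**Lemma 5.3.** *Almost surely, for all flat $0\le\varphi\in C_c^\infty([0,\infty)\times(D\cup F))$,*
$$\iint u^\pm(\partial_t+\Delta)\varphi\ge-\int_D\varphi(0)-C\iint_F|\nabla\varphi|,\tag{5.7}$$
*and*
$$n_r^\pm\le Cn_K^\pm\qquad(r\le K).\tag{5.8}$$
*In these two bounds, $C$ depends only on $K$ and $d$. For smooth $\varphi$ supported in $(0,T)\times V$, with $V\subset D\cup F$ compact,*
$$\mathbb E\,\Big|\iint u^\pm(\partial_t+\Delta)(x_1\varphi)+\iint_Fn_K^\pm\varphi\Big|\le C_{T,V}\sup|x_1\varphi|.\tag{5.9}$$

*Proof.* Inequality (5.7) follows from (5.4), (5.6) and $\mathcal A(G)\ge0$.

For (5.8), multiply (3.2) by $N^{1-d}\psi(t,z/N)$, where $0\le\psi\in C_c^\infty((0,\infty)\times F)$. Sum over $z$ and integrate in $t$. By (5.5), the terms containing $a$ have expectation $O(1/N)$. Those containing $L\zeta$ equal $\int LZ\,dt$, with
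$$Z=N^{1-d}\sum_{z,x}\psi(t,z/N)\,b_{r,z}(x)\,\zeta(x).$$
By Dynkin's formula, $N^2\int LZ\,dt$ is the sum of a bounded term and a martingale of variance $O(N^{3-d})$. Hence $\int LZ\,dt\to0$ in $L^2$, which proves (5.8).

For (5.9), take $G=\varphi(t,x/N)(x_1-K)_+/N$. Then
$$\mathcal Q_NG=\begin{cases}0,&x_1<K,\\ N\varphi+O(1),&x_1=K,\\ \Delta(x_1\varphi)+O(1/N),&x_1>K,\end{cases}\tag{5.10}$$
where the functions on the right are evaluated at $(t,x/N)$. It remains to apply (5.4) and Lemma 5.2. $\square$

**Lemma 5.4.** *Almost surely, $u^+-u^-=\rho-c$.*

*Proof.* Let $\bar\xi$ be a limit in law of $\xi^N$, for the weak-* topology on $\mathbb R\times\{x_1>0\}$. Identity (3.1) holds for $\xi$ on all of $\mathbb H$ with $a=0$, by coupling with the empty configuration. Thus (5.1) and (5.10) give
$$\int_{x_1>0}\bar\xi\,(\partial_t+\Delta)(x_1\varphi)+c\int_{x_1=0}\varphi=0$$
for all $\varphi\in C_c^\infty(\mathbb R\times\mathbb R^d)$. The constant $c$ satisfies the same identity. Every test function that is odd in $x_1$ has the form $x_1\varphi$. The odd extension of $\bar\xi-c$ is therefore a bounded solution of the heat equation on $\mathbb R\times\mathbb R^d$. By Liouville's theorem it is constant, hence zero. Since $\zeta^+-\zeta^-=\eta-\xi$, the claim follows. $\square$

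**Lemma 5.5.** *Almost surely, $u^+u^-=0$.*

*Proof.* Set $v(x,y)=\zeta^+(x)\zeta^-(y)$. Away from the layer,
$$|Lv(x,y)-(\Delta_x+\Delta_y)v(x,y)|\le C\big(a(x)+a(y)\big).\tag{5.11}$$
Indeed, for $|x-y|>1$ this follows from Lemma 3.1 and the product rule. For $|x-y|=1$ the product rule has the additional term $2v(x,y)\le2a(x)$. For $x=y$ we have $v=0$ and $(\Delta_x+\Delta_y)v=a(x)$.

Fix $0\le\varphi\in C_c^\infty((0,\infty)\times D)$. For $z\in\mathbb Z^d$ with $|z|\le\delta N$, where $\delta$ is small, set
$$R(z)=N^{-d}\,\mathbb E\int_0^\infty\sum_x\varphi\Big(t,\frac{x+z/2}N\Big)v_{N^2t}(x,x+z)\,dt.$$
Replacing $v$ by $Lv$ in this expression gives $O(N^{-2})$, after an integration by parts in time. Replacing it by $(\Delta_x+\Delta_y)v$ gives $2\Delta R(z)+O(N^{-2})$, since the first-order terms cancel when $\varphi$ is evaluated at the midpoint. By (5.5) and (5.11), $|\Delta R|\le CN^{-2}$.

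We also have $R\ge0$ and $R(0)=0$. Apply Dynkin's formula to $R$ and the random walk with generator $\Delta$, started at $0$ and stopped at time $(hN)^2$ or on leaving $\{|z|_\infty\le2hN\}$. For large $N$ and each $z$ with $|z|_\infty\le hN$, the walk stays in this box and ends at $z$ with probability at least $(hN)^{-d}/C$. Thus, for small $h$,
$$(hN)^{-d}\sum_{|z|_\infty\le hN}R(z)\le Ch^2.$$
Let $\vartheta_h$ be a standard mollifier supported in $\{|y|\le h\}$. Bilinear forms with continuous kernels are continuous on $\mathcal M^2$, so letting $N\to\infty$ yields
$$\mathbb E\int\varphi(t,x+y/2)\,\vartheta_h(y)\,u^+(t,x)\,u^-(t,x+y)\,dy\,dx\,dt\le Ch^2.$$
Now let $h\to0$. $\square$

*Proof of Proposition 5.1.* Lemma 5.2 gives tightness, and Lemmas 5.4 and 5.5 give (5.2).

For (5.3), apply Dynkin's formula to $N^{-d}\sum_x\varphi(t,x/N)\eta(x)$. The martingale has variance $O(N^{-d})$. Pairs not contained in $\mathbb L_N$ are symmetric, and $\varphi$ does not vary across those that leave $\mathbb L_N$. Together they produce the term $\rho\Delta\varphi$. Pairs in $\mathbb L_N$ within distance $\delta N$ of $N\Gamma$ contribute $O(\delta)$. By (B2) and Taylor's formula, the remaining pairs produce $\mathbf j\cdot\nabla\varphi$. Letting $\delta\to0$ concludes the proof. $\square$

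## 6. Computation of the current along the wall

Our next goal is the following statement.

**Proposition 6.1.** *Almost surely, $\mathbf j=J(x,\rho)$ and $\rho$ is a weak solution.*

By (5.3), $\rho$ is a smooth solution of the heat equation in $(0,\infty)\times D$. We first show that it has a trace, and identify $\mathbf j$.

**Lemma 6.2.** *Almost surely, $\nabla\rho\in L^2((0,T)\times V)$ for all $T$ and all compact $V\subset\bar D\setminus\Gamma$, and $\mathbf j=J(x,\rho)$ almost everywhere.*

*Proof.* Fix a patch $F$. By (5.2), inequality (5.7) holds for $(\rho-c)_+$ for rational $c$, hence for all $c\in[0,1]$. Integrating over $c$ shows that it holds for $\rho^2/2$.

Let $\psi$ be a test function as in (5.7). Let $\chi_\delta=\chi(x_1/\delta)$, where $\chi$ is smooth, takes values in $[0,1]$, equals $1$ near $0$ and vanishes on $[1,\infty)$. Since $(\Delta-\partial_t)\rho^2/2=|\nabla\rho|^2$ in the interior,
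$$\iint\psi(1-\chi_\delta)|\nabla\rho|^2\le\int_D\psi(0)+\iint\frac{\rho^2}2(\partial_t+\Delta)\psi-\iint\frac{\rho^2}2(\partial_t+\Delta)(\psi\chi_\delta).$$
By (5.7), the last term, with its sign, is at most $\int_D\psi(0)+C\iint_F|\nabla\psi|$. This is independent of $\delta$, and the first claim follows.

In particular, $\rho(\cdot,x_1,\cdot)$ converges to its trace in $L^2_{\rm loc}$ as $x_1\to0$. Apply (5.9) to $\varphi=\chi_\delta\,\psi(t,x')$, where $\psi\in C_c^\infty((0,\infty)\times F)$. The function $(x_1\chi_\delta)''$ is supported in $[0,\delta]$, is bounded in $L^1$, and has integral $-1$. Letting $\delta\to0$ gives
$$n_K^\pm=(\rho-c)_\pm\quad\text{on }(0,\infty)\times F.$$

The difference $|j(p,\eta)-j(p,\xi)|$ is at most a constant times the number of discrepancies in a bounded part of $\mathbb L$. By (5.1) and (5.8), it follows that
$$|\mathbf j-J(c)|\le C\sum_{r\le K}(n^+_r+n_r^-)\le C|\rho-c|$$
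almost everywhere, for all rational $c$. Since $J$ is continuous, $\mathbf j=J(\rho)$. $\square$

To reach $\Gamma$, we need nonlinear test functions. For $U\in H^{1/2}_{\rm loc}(F;\mathbb R^{d-1})$ and compactly supported $v\in H^{1/2}(F)$, let $\langle U,\nabla v\rangle$ be the continuous extension of $\int_FU\cdot\nabla v$. Composition with a Lipschitz function is bounded and continuous on $H^{1/2}_{\rm loc}$, by dominated convergence in the Gagliardo seminorm.

Suppose that $\rho$ has finite energy and satisfies (2.1) away from $\Gamma$. By the trace theorem, $\partial_t\rho$ is then locally in $L^2(0,T;(H^1)^*)$. The usual chain rule in time therefore allows the test function $\beta'(\rho)\varphi$, with $\beta$ smooth and $\varphi$ vanishing near $\Gamma$. The same holds for a difference of two such solutions. The next lemma evaluates the resulting boundary terms.

**Lemma 6.3.** *Let $\theta\in H^{1/2}_{\rm loc}(F)$ take values in $[0,1]$, and let $\Psi\in C_c^\infty(F\times[0,1])$. Then*
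$$\big\langle J(\theta),\nabla[\Psi(\cdot,\theta)]\big\rangle=\int_F\int_0^{\theta(x)}J'(s)\cdot\nabla_x\Psi(x,s)\,ds\,dx.$$

*Proof.* For smooth $\theta$, the left side equals $-\int_F\Psi(x,\theta)\operatorname{div}J(\theta)$. The identity then says that the divergence of the compactly supported Lipschitz field $\int_0^{\theta(x)}J'(s)\Psi(x,s)\,ds$ has integral zero. The general case follows by mollifying $\theta$. $\square$

*Proof of Proposition 6.1.* Any test function can be made flat by composing each coordinate with a smooth map of $[0,1]$ to itself that equals $0$ near $0$, equals $1$ near $1$, is the identity on $[\delta,1-\delta]$, and has derivative bounded uniformly in $\delta$. As $\delta\to0$, the gradients converge boundedly almost everywhere in $D$, and so do the tangential gradients on $\partial D$. Thus (5.3) and Lemma 6.2 give (2.1) for test functions vanishing near $\Gamma$. The same argument gives it for all test functions once the energy is known to be finite near $\Gamma$.

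Let $\Gamma_r$ be the $r$-neighborhood of $\Gamma$. Choose smooth $0\le\phi_r\le1$, equal to $0$ on $\Gamma_r$ and to $1$ outside $\Gamma_{2r}$, with $|\nabla\phi_r|\le C/r$. As $\Gamma$ has codimension two,
$$\int_D|\nabla\phi_r|^2+\int_{\partial D}|\nabla\phi_r|\le C.\tag{6.1}$$
Test the equation on $(0,T)$ with $\rho\phi_r^2$, and apply Lemma 6.3 with $\Psi(x,s)=s\phi_r^2(x)$. This gives
$$\int_0^T\!\!\int_D\phi_r^2|\nabla\rho|^2\le\frac12+2\int_0^T\!\!\int_D\phi_r|\nabla\rho||\nabla\phi_r|+CT\int_{\partial D}|\nabla\phi_r|.$$
By Young's inequality and (6.1), the left side is bounded uniformly in $r$. $\square$

## 7. Well-posedness of the limiting equation and characterization of the steady state

Both parts of Theorem 2.2 will follow from one inequality. Set
$$Q(x,u,\tilde u)=\operatorname{sgn}(u-\tilde u)\big(J(x,u)-J(x,\tilde u)\big)=J(x,u\vee\tilde u)-J(x,u\wedge\tilde u).$$
This function is Lipschitz in $(u,\tilde u)$.

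**Proposition 7.1.** *Let $\rho,\tilde\rho$ be weak solutions and $w=\rho-\tilde\rho$. For all $0\le\varphi\in C_c^\infty([0,\infty)\times\bar D)$,*
$$\mathscr K(\varphi):=\iint\big(|w|\partial_t\varphi-\nabla|w|\cdot\nabla\varphi\big)+\iint_{\partial D}Q(x,\rho,\tilde\rho)\cdot\nabla\varphi+\int_D|w_0|\varphi(0)\ge0.$$

*Proof. Step 1: away from $\Gamma$.* Suppose that the spatial support of $\varphi$ lies in $D\cup F$ for one patch $F$. We double only the tangential variables. For small $h\in\mathbb R^{d-1}$, the function $\tilde\rho^h(t,x)=\tilde\rho(t,x_1,x'+h)$ solves the equation near the support of $\varphi$. Let $w^h=\rho-\tilde\rho^h$, and let $\beta$ be smooth and convex. Testing with $\beta'(w^h)\varphi$ and dropping the term $\beta''(w^h)|\nabla w^h|^2\varphi$ gives
$$\iint\big(\beta(w^h)\partial_t\varphi-\nabla\beta(w^h)\cdot\nabla\varphi\big)+\int_D\beta(w_0^h)\varphi(0)+\int_0^\infty\big\langle J(\rho)-J(\tilde\rho^h),\nabla(\beta'(w^h)\varphi)\big\rangle\,dt\ge0.$$

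Average over $h$ against a mollifier $\vartheta_\varepsilon$. At a fixed time, write $\theta,\tilde\theta$ for the traces, and set $H(x,y)=\varphi(t,x)\vartheta_\varepsilon(y-x)$ for $x,y\in F$. Apply Lemma 6.3 to $\theta$ with $\Psi(x,s)=\int H(x,y)\beta'(s-\tilde\theta(y))\,dy$. Apply it also to $\tilde\theta$ with $\Psi(y,s)=\int H(x,y)\beta'(\theta(x)-s)\,dx$. The averaged pairing becomes
$$\int_{F^2}\int_{\tilde\theta(y)}^{\theta(x)}J'(s)\cdot\Big(\beta'(s-\tilde\theta(y))\,\nabla_xH+\beta'(\theta(x)-s)\,\nabla_yH\Big)\,ds\,dx\,dy.$$
Here we changed the limits of the inner integrals, using $\int\nabla_xH\,dx=\int\nabla_yH\,dy=0$.

Let $\beta\to|\cdot|$, with $\beta'\to\operatorname{sgn}$ boundedly. The last expression tends to
$$\int_{F^2}Q(x,\theta(x),\tilde\theta(y))\cdot\nabla\varphi(t,x)\,\vartheta_\varepsilon(y-x)\,dx\,dy.$$
Letting $\varepsilon\to0$ gives $\mathscr K(\varphi)\ge0$. A partition of unity extends this to all $\varphi\ge0$ vanishing near $\Gamma$.

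*Step 2: near $\Gamma$.* Let $\varphi$ be general, and set $\psi=\varphi(1-\phi_r)$ with $\phi_r$ as in (6.1). It suffices to prove that $\mathscr K(\psi)\to0$ as $r\to0$. The integrals over $D$ tend to zero, by (6.1) and the finiteness of the energy. It remains to bound $\iint_{\partial D}Q\cdot\nabla\psi$.

Use a partition of unity to write $\psi=\sum_l\psi_l$, with $O(r^{-d})$ terms satisfying
$$|\psi_l|+r|\nabla\psi_l|+r^2|\partial_t\psi_l|\le C.$$
We take $\psi_l$ supported in a cell $I_l\times B_l$, where $I_l$ is an interval of length comparable to $r^2$, and $B_l\subset\bar D\cap\Gamma_{Cr}$ is a box with sides comparable to $r$. The cells have bounded overlap. Those meeting $\{t=0\}$ contribute $O(r^2)$ in total, and we discard them.

Let $c_l,\tilde c_l$ be the means of $\rho,\tilde\rho$ over a remaining cell, and set
$$e_l^2=r^{-d}\int_{I_l\times B_l}\big(|\nabla\rho|^2+|\nabla\tilde\rho|^2\big).$$
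We claim that
$$r^{-2}\int_{I_l\times B_l}|\rho-c_l|+r^{-1}\int_{I_l\times(B_l\cap\partial D)}|\rho-c_l|\le Cr^de_l.\tag{7.1}$$
Indeed, consider the spatial average of $\rho$ against a bump function of width comparable to $r$ supported inside $B_l$. By the heat equation, it varies by at most $Ce_l$ over $I_l$. The Poincaré and trace inequalities at each time then give (7.1).

Test (2.1) with $\psi_l$, noting that $\iint\partial_t\psi_l=0$. By (7.1) and the Lipschitz continuity of $J$,
$$\Big|\iint_{\partial D}J(x,c_l)\cdot\nabla\psi_l\Big|\le Cr^de_l.$$
The same bounds hold for $\tilde\rho$ and $\tilde c_l$. Since $\operatorname{sgn}(c_l-\tilde c_l)$ is a constant, the last bound holds with $Q(x,c_l,\tilde c_l)$ in place of $J(x,c_l)$. By (7.1) again, it holds with $Q(x,\rho,\tilde\rho)$. Summing over the cells gives at most
$$Cr^d\sum_le_l\le C\Big(\int_0^T\!\!\int_{D\cap\Gamma_{Cr}}\big(|\nabla\rho|^2+|\nabla\tilde\rho|^2\big)\Big)^{1/2},$$
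where $T$ depends only on $\varphi$. This tends to zero with $r$. $\square$

*Proof of Theorem 2.2.* Taking $\varphi=\varphi(t)$ in Proposition 7.1 gives
$$\|\rho_t-\tilde\rho_t\|_{L^1}\le\|\rho_0-\tilde\rho_0\|_{L^1},$$
and hence uniqueness. Every $\rho_0\in\mathcal M$ is a limit of rescaled configurations. Propositions 5.1 and 6.1 therefore give existence, and show that $\eta^N$ converges in probability to the solution. For $f\in C_c^\infty(D)$, the process $\int f\eta_t^N$ is uniformly Lipschitz up to a uniformly vanishing error, so the convergence is uniform on $[0,T]$. Approximation extends this to $f\in L^1(D)$. This proves part 1.

For part 2, let $S_t:\mathcal M\to\mathcal M$ be the solution map. It preserves mass, and it is measurable by part 1. Consider invariant measures as in the statement; they exist, since the process with $\lfloor mN^d\rfloor$ particles is a finite Markov chain. Let $\pi$ be a limit point of the laws of $\eta^N$. Part 1 applies to deterministic initial configurations along any subsequence. By Skorokhod's representation, $\pi$ is therefore invariant under every $S_t$. It is carried by profiles of mass $m$.

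Let $\tilde\pi$ be any other invariant law on profiles of mass $m$, and sample $(\rho_0,\tilde\rho_0)$ from $\pi\otimes\tilde\pi$. Then $\mathbb E\|w_t\|_{L^1}$ is constant in time. For $0\le\varphi=\varphi(t)\in C_c^\infty(0,\infty)$, the nonnegative variable $\mathscr K(\varphi)$ has mean zero, so it vanishes almost surely. Since $\mathscr K$ is a positive linear functional, it almost surely vanishes on all test functions supported in $\{t>0\}$.

Thus $|w|$ solves the heat equation in $(0,\infty)\times D$, and so do $w_+$ and $w_-$. These two functions have equal mass. If $w_t\neq0$ for some $t>0$, the strong maximum principle makes both strictly positive at later times, which is impossible. Hence $w_t=0$ almost surely, and $\pi\otimes\tilde\pi$ is carried by the diagonal.

It follows that there is exactly one invariant law on profiles of mass $m$, and that it is a Dirac mass $\delta_{\rho^m}$. Invariant Dirac masses correspond exactly to time-independent weak solutions. This proves part 2. $\square$

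*Proof of Corollary 2.4.* The function $g$ is Lipschitz and vanishes at $0$ and $1$, so $U$ is a Jordan domain. By Carathéodory's theorem, conformal maps from $D$ to $U$ extend to homeomorphisms of the closures.

Map $D$ conformally onto a horizontal strip, sending $A$ to $-\infty$ and $B$ to $+\infty$. Translate by $s\in\mathbb R$. Then map the strip onto $U$, sending $-\infty$ to $0$ and $+\infty$ to $1$. Call the composition $\Phi_s$. The mean of $\operatorname{Re}\Phi_s$ is continuous in $s$, and tends to $0$ and $1$ as $s\to-\infty$ and $s\to+\infty$. We may therefore choose $s$ so that it equals $m$.

Write $\Phi_s=\rho+i\psi$. Then $\int_D|\nabla\rho|^2=|U|<\infty$. As $\Phi_s$ preserves orientation, $\psi=-g(\rho)$ on the arc from $A$ to $B$, and $\psi=0$ on the rest of $\partial D$. The Cauchy–Riemann equations and Stokes' formula give, for smooth $\varphi$,
$$\int_D\nabla\rho\cdot\nabla\varphi=-\int_{\partial D}\psi\,\partial_{\mathbf t}\varphi=\int_{\partial D}J(x,\rho)\cdot\nabla\varphi.$$
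So $\rho$ is a time-independent weak solution of mass $m$, and it equals $\rho^m$ by Theorem 2.2. $\square$
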